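\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{{\vec n}}
\newcommand{\vc}{{\vec c}}
\newcommand{\ve}{\vec e}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\RS}{\mathfrak{R}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\cws}{\stackrel{*}{\to}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Denisov--Rakhmanov theorem for Angelesco systems]{The Denisov--Rakhmanov theorem for Angelesco systems and Jacobi matrices on trees}
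\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nearest-neighbor recurrence coefficients of multiple orthogonal polynomials for an Angelesco system of any number of measures. Each measure has an almost everywhere positive density on an interval and only isolated mass points outside of it, and the intervals may touch. When there are no outside mass points, we prove that the coefficients converge along all directions of the lattice, marginal ones included, uniformly in the direction. When there are, we determine exactly the directions along which convergence fails: they form a non-empty set of measure zero. This answers a question of Aptekarev and Kozhan. As an application, we find the essential spectrum of the associated Jacobi matrix on a tree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

By a theorem of Rakhmanov \cite{Rakh}, extended by Denisov \cite{Den}, the recurrence coefficients of polynomials orthogonal on the real line converge as soon as the essential support of the measure is an interval on which the density is positive almost everywhere. This paper finds the form that the theorem takes for multiple orthogonal polynomials (MOPs) of an Angelesco system and draws a consequence for Jacobi matrices on trees. The objects involved are introduced first.

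\subsection{Multiple orthogonal polynomials}

Let $d\ge2$ and let $\vec\mu=(\mu_1,\ldots,\mu_d)$ be finite positive measures on $\R$ with infinite compact supports. We write $\Z_+=\{0,1,\ldots\}$, $|\n|=n_1+\cdots+n_d$, and $\ve_1,\ldots,\ve_d$ for the coordinate vectors.

\begin{definition}
A type II MOP of index $\n\in\Z_+^d$ is a polynomial $P_\n\not\equiv0$ of degree at most $|\n|$ such that
\begin{equation}\label{ortho}
\int P_\n(x)x^l\,d\mu_i(x)=0,\qquad 0\le l<n_i,\quad 1\le i\le d.
\end{equation}
The system $\vec\mu$ is perfect if, for every $\n$, all such polynomials have degree $|\n|$.
\end{definition}

For a perfect system $P_\n$ is unique up to a factor, and we take it to be monic.

\subsection{Lattice recurrence relations}

The MOPs of a perfect system obey the nearest-neighbor relations \cite{VA11}
\begin{equation}\label{rec}
xP_\n=P_{\n+\ve_j}+b_{\n,j}P_\n+\sum_{k=1}^da_{\n,k}P_{\n-\ve_k},\qquad 1\le j\le d,
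\end{equation}
where $a_{\n,k}=0$ and the $k$-th term is absent if $n_k=0$. Put $\mathcal S:=\{\vc\in[0,1]^d:|\vc|=1\}$. A \emph{ray sequence} with direction $\vc\in\mathcal S$ is a sequence of multi-indices with $|\n|\to\infty$ and $\n/|\n|\to\vc$. The direction is \emph{marginal} if some $c_i$ vanishes. The following term is taken from \cite{AK}.

\begin{definition}
A perfect system belongs to the multiple Nevai class if all the coefficients $a_{\n,i},b_{\n,i}$ have limits along every ray sequence.
\end{definition}

\subsection{Angelesco systems}

Denote by $I_i$ the convex hull of $\supp\mu_i$, and by $\mu_i'$ the density of the absolutely continuous part of $\mu_i$.

\begin{definition}\label{def:DR}
The vector $\vec\mu$ is an Angelesco system (AS) if the intervals $I_1,\ldots,I_d$, labeled from left to right, have disjoint interiors. An AS belongs to the class $\DR$ if, for each $i$,
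\begin{itemize}
\item $\supp\mu_i=\Delta_i\cup X_i$, where $\Delta_i$ is a non-degenerate closed interval and $X_i\subset\R\setminus\Delta_i$ consists of isolated points of $\supp\mu_i$;
\item $\mu_i'>0$ almost everywhere on $\Delta_i$;
\item $X_i\cap I_k=\varnothing$ for $k\ne i$.
\end{itemize}
\end{definition}

The set $X_i$ may be empty, finite, or infinite, and the singular part of $\mu_i$ on $\Delta_i$ is arbitrary. The last condition is void when the hulls are disjoint. In general it says that hulls can touch only at endpoints of the intervals $\Delta_i$.

Gonchar and Rakhmanov \cite{GR} found the limiting zero distribution of $P_\n$ for almost everywhere positive densities. They also discovered that the zeros may fill only a part of $\Delta_i$, which is called the pushing effect. Convergence of the recurrence coefficients has been known only under much stronger assumptions. Aptekarev, Denisov, and Yattselev \cite[Theorem~4.6]{ADY20} proved it for analytic non-vanishing densities on disjoint intervals and non-marginal directions, building on the Riemann--Hilbert analysis of \cite{Y16}. For $d=2$ and the same densities, marginal directions were treated in \cite{ADY21} and uniform error bounds were given in \cite{Y25}. Strong asymptotics along non-marginal directions was obtained in \cite{ADY24} under a uniform Szeg\H o condition, see also the recent work \cite{DY26} on varying weights. For Nikishin systems, where there is no pushing, an analog of Rakhmanov's theorem is due to Aptekarev, L\'opez Lagomasino, and Rocha \cite{ALR}. For Angelesco systems with densities positive almost everywhere on the essential supports, the corresponding statement was posed as an open problem by Aptekarev and Kozhan \cite[Section~1.3]{AK}.

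Our aim is to solve this problem. Theorem~\ref{main} lists, for each $\vec\mu\in\DR$, all the directions along which the coefficients converge. Its outcome is that Rakhmanov's theorem carries over in full, while Denisov's extension holds for almost every direction and never for all of them:
\begin{center}
\emph{a system $\vec\mu\in\DR$ is in the multiple Nevai class if and only if all $X_i$ are empty.}
\end{center}

Section~\ref{sec:vw} contains a Denisov--Rakhmanov theorem for orthogonal polynomials with varying weights that allows for pushing. In Section~\ref{sec:AS} we state the results on Angelesco systems and apply them to the Jacobi matrices (JMs) on trees introduced in \cite{ADY20}. Convergence is proved in Appendix~\ref{appA} and its failure in Appendix~\ref{appB}.

\section{Orthogonal polynomials with varying weights}\label{sec:vw}

The following conventions are in force.
\begin{itemize}
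\item For a real measure $\theta$ with compact support, $\|\theta\|$ is its total variation,
\[
\widehat\theta(z):=\int\frac{d\theta(x)}{z-x},\qquad V^\theta(z):=-\int\log|z-x|\,d\theta(x).
\]
\item $\theta_T$ is the zero counting measure of a polynomial $T$, and $\|T\|_\nu$ is its norm in $L^2(\nu)$.
\item Limits are taken as $N\to\infty$ along some sequence. The dependence on $N$ is usually suppressed.
\end{itemize}
We use three standard facts. Let $\theta_N\cws\theta$ be positive measures on a fixed compact interval.
\begin{itemize}
\item[(P1)] If $x_N\to x$, then $\liminf V^{\theta_N}(x_N)\ge V^\theta(x)$ \cite[Theorem~I.6.8]{ST}. Also, $V^{\theta_N}\to V^\theta$ locally uniformly off any closed set containing all the supports.
\item[(P2)] $V^{\theta_N}\to V^\theta$ in $L^1$ on bounded intervals, as one sees by truncating the kernel.
\item[(P3)] $V^\theta(x)$ is the limit of the means of $V^\theta$ over $[x,x+r]$, and also over $[x-r,x]$, as $r\downarrow0$ (the means of the kernel $-\log|\cdot-y|$ do not exceed $-\log|x-y|+C$). So a lower bound for $V^\theta$ that holds almost everywhere on a closed interval holds everywhere on it.
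\end{itemize}

\subsection{Equilibrium measure}

Let $\mu$ be a measure with $\supp\mu=\Delta\cup X$ that satisfies the first two conditions of Definition~\ref{def:DR}, and let $I$ be the convex hull of its support. Fix a compact set $K\subset\R$ that meets neither $X$ nor the interior of $I$. Let $w=w_N$ be polynomials, monic up to sign and positive on $I$, with all their zeros in $K$, and let $m=m_N\in\Z_+$. We assume that
\begin{equation}\label{setting}
N^{-1}\theta_w\cws\tau,\qquad m/N\to t\ge0,\qquad t+\|\tau\|>0.
\end{equation}
Put $\nu:=w\mu$. Denote by $P_k$ and $p_k$ the monic and orthonormal polynomials of $\nu$, so that
\[
xp_k=\gamma_{k+1}p_{k+1}+b_kp_k+\gamma_kp_{k-1},\qquad \gamma_k=\|P_k\|_\nu/\|P_{k-1}\|_\nu.
\]
The numbers $\gamma_k,b_k$ are bounded in terms of $I$ alone. The next lemma is classical.

\begin{lemma}\label{lem:eq}
There is a positive measure $\lambda$ of mass $t$ on $\Delta$, with continuous potential, such that the function
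\[
U:=2V^\lambda+V^\tau-\ell,\qquad \ell:=\min_\Delta\,(2V^\lambda+V^\tau),
\]
vanishes on $\supp\lambda$. The set $S:=\{x\in\Delta:U(x)=0\}$ is a point if $t=0$. If $t>0$, it is a non-degenerate interval and equals $\supp\lambda$.
\end{lemma}

\begin{proof}
The function $V^\tau:I\to(-\infty,\infty]$ is continuous and convex, and strictly convex if $\tau\ne0$. This settles the case $t=0$. For $t>0$, \cite[Theorem~I.1.3]{ST} provides a measure $\lambda$ of finite energy and a constant $\ell$ with $U\le0$ on $\supp\lambda$ and $U\ge0$ quasi-everywhere on $\Delta$. By (P3), $U\ge0$ on all of $\Delta$. Hence the lower semicontinuous functions $2V^\lambda$ and $V^\tau$ have a constant sum on $\supp\lambda$. So $V^\lambda$ is continuous on $\supp\lambda$, and then on $\C$ by the continuity principle \cite[Theorem~II.3.5]{ST}. Finally, $U$ is strictly convex on every subinterval of $\Delta\setminus\supp\lambda$. It therefore cannot vanish at both ends of such a subinterval, which gives the claims about $S$.
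\end{proof}

\subsection{Zeros and norms}

Let $T=T_N$ be monic polynomials with zeros in $I$ such that $N^{-1}\theta_T\cws\theta$. For compact $E\subset I$ we have
\begin{align}
\limsup\frac1N\log\int_ET^2d\nu&\le-\min_E\,(2V^\theta+V^\tau),\label{upper}\\
\liminf\frac1N\log\int T^2d\nu&\ge-\min_\Delta\,(2V^\theta+V^\tau).\label{lower}
\end{align}
The first bound follows from (P1). For the second, (P3) shows that $2V^\theta+V^\tau$ is within $\epsilon$ of its minimum on a subset of $\Delta$ of positive length. This subset has positive $\mu'dx$-measure, and $N^{-1}\log(T^2w)\to-(2V^\theta+V^\tau)$ in measure by (P2).

\begin{lemma}\label{lem:zeros}
In the setting \eqref{setting} the following is true.
\begin{itemize}
\item[(i)] $N^{-1}\theta_{P_m}\cws\lambda$.
\item[(ii)] If $t>0$ or $X=\varnothing$, then $\|P_m\|_\nu^2=e^{-N\ell+o(N)}$.
\item[(iii)] All limit points of the zeros of $P_m$ lie in the convex hull of the set $\{x\in\supp\mu:U(x)\le0\}$.
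\item[(iv)] If $t>0$ and $U$ has no zeros on $X$, then $\int_Ep_m^2\,d\nu\to0$ for every compact set $E$ disjoint from $S$.
\end{itemize}
\end{lemma}

\begin{proof}
For $t=0$, (i) is trivial and (ii) follows from \eqref{upper} and \eqref{lower}. Let $t>0$ and $\delta>0$. The set $X_\delta:=\{x\in X:U(x)\le-\delta\}$ is finite, because $U$ is lower semicontinuous and non-negative on $\Delta$. Take a monic $T$ of degree $m$ that vanishes on $X_\delta$, has its other zeros in $S$, and satisfies $N^{-1}\theta_T\cws\lambda$. Since $\|P_m\|_\nu\le\|T\|_\nu$ and $\delta$ is arbitrary, \eqref{upper} with $E=\supp\mu\setminus X_\delta$ gives $\|P_m\|_\nu^2\le e^{-N\ell+o(N)}$. If $\theta$ is a limit point of $N^{-1}\theta_{P_m}$, then \eqref{lower} yields $2V^\theta+V^\tau\ge\ell$ on $\Delta$, so $V^\theta\ge V^\lambda$ on $S$. The difference $V^\theta-V^\lambda$ is lower semicontinuous, superharmonic in $\overline\C\setminus S$, and zero at infinity. By the minimum principle it vanishes off $S$, whence $\theta=\lambda$. This proves (i), and (ii) follows from \eqref{lower}.

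If $P_m(y)=0$ and $T:=P_m/(x-y)$, then $y$ is the mean of the probability measure $T^2\nu/\|T\|_\nu^2$. By (i), \eqref{upper}, and \eqref{lower}, the mass that this measure gives to a compact set on which $U>0$ tends to zero. This proves (iii).

In (iv), the set $E\cap\supp\mu$ consists of a compact set on which $U>0$ and finitely many points $x_0\in X$ with $U(x_0)<0$. The former is handled by (i), (ii), and \eqref{upper}. For the latter, take $\delta<-U(x_0)$ and $T$ as above, but of degree $m-1$ and vanishing on $X_\delta\setminus\{x_0\}$ instead of $X_\delta$. From $\int Tp_m\,d\nu=0$ and the Cauchy--Schwarz inequality,
\[
\nu(\{x_0\})p_m^2(x_0)\le\frac{\int_{x\ne x_0}T^2d\nu}{\nu(\{x_0\})T^2(x_0)}\le e^{N(U(x_0)+\delta)+o(N)}\to0.\qedhere
\]
\end{proof}

\subsection{Recurrence coefficients}

When $S=[\alpha,\beta]$, let $s(z):=\sqrt{(z-\alpha)(z-\beta)}$ be the branch holomorphic off $S$ with $s(z)/z\to1$ at infinity, and put
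\begin{equation}\label{phi}
\varphi_\pm(z):=\frac12\Big(z-\frac{\alpha+\beta}2\pm s(z)\Big).
\end{equation}
Then $\varphi_+-\varphi_-=s$ and $\varphi_+\varphi_-=(\beta-\alpha)^2/16$.

\begin{theorem}\label{scalar}
Suppose that $t>0$ in \eqref{setting} and that $U$ has no zeros on $X$. Then $\gamma_m\to(\beta-\alpha)/4$ and $b_m\to(\alpha+\beta)/2$. Consequently, locally uniformly in $\C\setminus\R$,
\begin{equation}\label{cons}
\frac{P_m(z)}{P_{m-1}(z)}\to\varphi_+(z),\qquad\int\frac{p_m^2(x)\,d\nu(x)}{z-x}\to\frac1{s(z)}.
\end{equation}
\end{theorem}

\begin{remark}
For varying weights that are reciprocals of polynomials, see \cite{BCL} and the references there. Step~3 below adapts the differentiation argument of M\'at\'e, Nevai, and Totik \cite{MNT85}, and the form $D$ is a relative of the Tur\'an determinants studied in \cite{MNT87}. Step~2 is what accommodates a polynomial in the numerator and the pushing that it causes.
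\end{remark}

\begin{proof}
An affine change of variable makes $S=[-2,2]$. It is enough to prove the limits along a subsequence of an arbitrary subsequence, so we pass to subsequences freely. Put
\[
Z:=\gamma_mp_{m-1},\qquad D:=p_m^2-xp_mZ+Z^2,\qquad\rho(x):=\frac{\sqrt{4-x^2}}{2\pi}\quad(x\in S).
\]

\emph{Step 1: a comparison measure.} Let $\sigma$ be the measure of mass $\|\nu\|$ whose recurrence coefficients are $\gamma_1,\ldots,\gamma_m,1,1,\ldots$ and $b_0,\ldots,b_{m-1},0,0,\ldots$. It is supported in a fixed interval, and its moments agree with those of $\nu$ up to order $2m$. The following representation is well known, see \cite{DN}. If $q_k(z):=\int\frac{p_k(z)-p_k(x)}{z-x}d\nu(x)$, then
\[
\widehat\sigma=\frac{q_m-\gamma_m\varphi_-q_{m-1}}{p_m-\gamma_m\varphi_-p_{m-1}},\qquad\gamma_m(q_mp_{m-1}-q_{m-1}p_m)=1.
\]
On $(-2,2)$ the boundary values of the denominator do not vanish and have squared modulus $D$. Therefore
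\begin{equation}\label{sigma}
d\sigma=(\rho/D)\,dx\quad\text{on }(-2,2).
\end{equation}
Since $(p_m^2(z)-p_m^2(x))/(z-x)$ is a polynomial in $x$ of degree $2m-1$, we also have
\begin{equation}\label{weyl}
|\widehat\nu(z)-\widehat\sigma(z)|=\bigg|\int\frac{p_m^2(x)}{p_m^2(z)}\frac{d(\nu-\sigma)(x)}{z-x}\bigg|\le\frac2{|\im z|\,|p_m(z)|^2}.
\end{equation}

\emph{Step 2: along a subsequence, every closed interval $J\subset(-2,2)$ satisfies}
\begin{equation}\label{local}
\limsup\int_J\frac{\rho}{Dw}\,dx\le\mu(J).
\end{equation}
Put $Y:=wp_m^2$. By Lemma~\ref{lem:zeros}, (P1), and (P2), $N^{-1}\log|Y|\to-U$ locally uniformly off $\R$ and, along a subsequence, almost everywhere on $S$. Given $J$, choose two points $u<v$ of $(-2,2)$ at which this convergence holds and such that $J\subset(u,v)$. Let $\Gamma$ be the boundary of the rectangle $[u,v]\times[-1,1]$. Pick $\delta>0$ with $t\log(1+y^2/|I|^2)\ge2\delta y^2$ for $|y|\le1$. All the zeros of $Y$ are real, and $2m$ of them lie in $I$. Thus, for $x\in[u,v]$,
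\[
|Y(x+\ic y)|\ge|Y(x)|\,(1+y^2/|I|^2)^m,
\]
and in the same way $-U(x\pm\ic)\ge-U(x)+2\delta=2\delta$. It follows that
\begin{equation}\label{Ybound}
|Y(x+\ic y)|\ge
\begin{cases}
e^{\delta Ny^2-o(N)}&\text{on the vertical sides of }\Gamma,\\
e^{2\delta N-o(N)}&\text{on the horizontal sides of }\Gamma.
\end{cases}
\end{equation}

Let $\psi(z):=(z-u)(v-z)$, and let $f\ge0$ be continuous with compact support in $(u,v)$ and $\psi f>1$ on $J$. The entire functions
\[
f_N(z):=\sqrt{\delta N/\pi}\int f(r)e^{-\delta N(z-r)^2}dr
\]
are non-negative on $\R$, converge there uniformly to $f$, and obey
\[
|f_N(x+\ic y)|\le C\sqrt N\exp\big(\delta Ny^2-\delta N\dist(x,\supp f)^2\big).
\]
In view of \eqref{Ybound}, $f_N/Y\to0$ uniformly on $\Gamma$. The function $1/w$ is holomorphic on the closed rectangle, and $|\psi(z)|\le C|\im z|$ on $\Gamma$. Hence Fubini's theorem, Cauchy's formula, and \eqref{weyl} give
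\[
\bigg|\int_{[u,v]}\frac{\psi f_N}w\,d(\nu-\sigma)\bigg|=\frac1{2\pi}\bigg|\oint_\Gamma\frac{\psi f_N}w(\widehat\nu-\widehat\sigma)\,dz\bigg|\le C\max_\Gamma\Big|\frac{f_N}Y\Big|\to0.
\]
As $\nu/w=\mu$, and $\psi f_N\ge1$ on $J$ for large $N$, we get $\limsup\int_Jd\sigma/w\le\int\psi f\,d\mu$. Taking the infimum over $f$ and using \eqref{sigma} proves \eqref{local}.

\emph{Step 3: $\|D\nu-\rho\,dx\|\to0$.} The recurrence gives $\int D\,d\nu=1-\gamma_m^2+\gamma_m^2=1$. Moreover, $D\ge-(|x|-2)_+|p_mZ|$. Lemma~\ref{lem:zeros}(iv), applied to $m$ and $m-1$, thus shows that the negative part of $D\nu$ tends to zero. For $H:=Dw\mu'/\rho$ this means that
\begin{equation}\label{mass}
\int_SH\rho\,dx\le1+o(1).
\end{equation}
We may assume that $g_N:=H/(1+H)$ converges weak$^*$ in $L^\infty(S)$ to some $g$. Since $\mu'/g_N=\mu'+\rho/(Dw)$, the Cauchy--Schwarz inequality and \eqref{local} yield
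\[
\Big(\int_J\mu'dx\Big)^2\le\Big(\int_Jg\mu'dx\Big)\Big(\int_J\mu'dx+\mu(J)\Big).
\]
Divide by $|J|^2$ and shrink $J$ to a point. This gives $(\mu')^2\le2g(\mu')^2$, that is, $g\ge1/2$ almost everywhere on $S$. By \eqref{mass},
\[
\int_S\frac{(H-1)^2}{1+H}\rho\,dx=\int_S(1+H-4g_N)\rho\,dx\le o(1).
\]
Another use of the Cauchy--Schwarz inequality and \eqref{mass} gives $\int_S|H-1|\rho\,dx\to0$. So the absolutely continuous part of $D\nu$ on $S$ tends to $\rho\,dx$ in norm. The rest of $D\nu$ has integral $o(1)$ and negative part $o(1)$, and the claim follows.

\emph{Step 4: $b_m\to0$ and $\gamma_{m+1}\to1$.} We may assume that $\gamma_m$ converges. If the limit is zero, then $D-p_m^2\to0$ in $L^1(\nu)$, so $p_m^2\nu\to\rho\,dx$. The mean $b_m$ and the variance $\gamma_m^2+\gamma_{m+1}^2$ of $p_m^2\nu$ then tend to $0$ and $1$, as required.

If the limit is positive, consider $\eta:=(4-x^2)Z^2(\nu-\sigma)$. We have
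\[
D=(p_m-xZ/2)^2+(1-x^2/4)Z^2,
\]
so $0\le(4-x^2)Z^2\le4D$ on $S$. By Step~3 and \eqref{sigma}, $\|\eta|_S\|\to0$. Off $S$, the part of $\eta$ coming from $\nu$ tends to zero in norm by Lemma~\ref{lem:zeros}(iv), and the part coming from $\sigma$ has constant sign. Finally, $\eta(\R)=0$ because $(4-x^2)Z^2$ has degree $2m$. Hence $\|\eta\|\to0$. Computing the moments of $p_{m-1}^2\nu$ and $p_{m-1}^2\sigma$ from the recurrences, we find
\[
\int x\,d\eta=-\gamma_m^4b_m,\qquad\int x^2d\eta=-\gamma_m^4\big(\gamma_{m+1}^2-1+b_m^2+2b_{m-1}b_m\big).
\]
So again $b_m\to0$ and $\gamma_{m+1}\to1$.

The hypotheses are unchanged when $m$ is shifted by a fixed integer $k$. Thus $\gamma_{m+k}\to1$ and $b_{m+k}\to0$ for every $k$. Now $P_{m-1}/P_m$ is the Cauchy transform of the spectral measure of the last basis vector for the $m\times m$ truncation of the Jacobi matrix of $\nu$. Each moment of this measure, and each moment of $p_m^2\nu$, is a fixed polynomial in finitely many $\gamma_{m+k},b_{m+k}$. Therefore these measures converge to the semicircle and arcsine laws of $S$, respectively, which is \eqref{cons}.
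\end{proof}

\section{Angelesco systems and Jacobi matrices on trees}\label{sec:AS}

From now on $\vec\mu\in\DR$. Such a system is perfect and $P_\n=P_{\n,1}\cdots P_{\n,d}$, where $P_{\n,i}$ is monic and has $n_i$ zeros inside $I_i$, see Lemma~\ref{lem:basic}.

\subsection{AS: the limiting values}

For disjoint intervals, non-marginal directions, and $X_i=\varnothing$, the next statement is due to Gonchar and Rakhmanov \cite{GR}. The general case is proved in Appendix~\ref{appA}.

\begin{proposition}\label{prop:GR}
For each non-zero $\vc\in[0,\infty)^d$ there is a unique collection of positive measures $\omega_{\vc,i}$ of mass $c_i$ on $\Delta_i$, with continuous potentials, such that
\[
U_{\vc,i}:=V^{\omega_{\vc,i}}+\sum_{k=1}^dV^{\omega_{\vc,k}}-\ell_{\vc,i}
\]
vanishes on $\supp\omega_{\vc,i}$, where $\ell_{\vc,i}$ is defined by $\min_{\Delta_i}U_{\vc,i}=0$. The set $\Delta_{\vc,i}:=\{x\in\Delta_i:U_{\vc,i}(x)=0\}$ is the non-degenerate interval $\supp\omega_{\vc,i}$ if $c_i>0$, and a single point $x_{\vc,i}$ if $c_i=0$. If $\n/N\to\vc$ as $N\to\infty$, then $N^{-1}\theta_{P_{\n,i}}\cws\omega_{\vc,i}$.
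\end{proposition}

Given $\vc\in\mathcal S$, we build a Riemann surface $\RS_\vc$ as in \cite{ADY20}, using only the indices $i$ with $c_i>0$. The sheet number $0$ is a sphere slit along all these $\Delta_{\vc,i}$. The sheet number $i$ is a sphere slit along $\Delta_{\vc,i}$, and it is attached crosswise to the sheet $0$ along that slit. Where two slits touch, three sheets meet at one ramification point. By the Riemann--Hurwitz formula $\RS_\vc$ has genus zero. Hence there is a unique conformal map $\chi_\vc:\RS_\vc\to\overline\C$ whose branch on the sheet $0$ satisfies $\chi_\vc^{(0)}(z)=z+O(1/z)$ at infinity. Define $A_{\vc,i},B_{\vc,i}$ by
\begin{equation}\label{AB}
\begin{cases}
\chi_\vc^{(i)}(z)=B_{\vc,i}+A_{\vc,i}z^{-1}+O(z^{-2}),\quad z\to\infty,&\text{if }c_i>0,\\[2pt]
A_{\vc,i}:=0,\quad B_{\vc,i}:=\chi_\vc^{(0)}(x_{\vc,i}),&\text{if }c_i=0.
\end{cases}
\end{equation}
The second line is unambiguous since $x_{\vc,i}$ is never an interior point of a slit. All these objects depend only on $\vc$ and $\Delta_1,\ldots,\Delta_d$. Expanding $z$ in partial fractions as a function of $\chi_\vc$, we get
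\begin{equation}\label{alg}
z=\chi_\vc+\sum_{k=1}^d\frac{A_{\vc,k}}{\chi_\vc-B_{\vc,k}}.
\end{equation}

\subsection{AS with almost everywhere positive densities: asymptotics of the recurrence coefficients}

The sign of $U_{\vc,i}$ at a mass point decides whether that point attracts a zero. The borderline cases are singled out by the following definition.

\begin{definition}
A direction $\vc\in\mathcal S$ is exceptional for a point $x\in X_i$ if either $c_i>0$ and $U_{\vc,i}(x)=0$, or $c_i=0$ and $U_{\vc,i}(x)\le0$. It is exceptional if it is so for some point of $X_1\cup\cdots\cup X_d$.
\end{definition}

\begin{theorem}\label{main}
Let $\vec\mu\in\DR$ and $\vc\in\mathcal S$.
\begin{itemize}
\item[(i)] If $\vc$ is not exceptional, then along every ray sequence with direction $\vc$ and for all $j$,
\begin{equation}\label{limit}
a_{\n,j}\to A_{\vc,j},\qquad b_{\n,j}\to B_{\vc,j},\qquad\frac{P_{\n+\ve_j}}{P_\n}\to\chi_\vc^{(0)}-B_{\vc,j},
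\end{equation}
where the last limit is locally uniform in $\C\setminus\bigcup_iI_i$.
\item[(ii)] If $\vc$ is exceptional, then there is a ray sequence with direction $\vc$ along which at least one of the coefficients $a_{\n,j},b_{\n,j}$ has no limit.
\end{itemize}
\end{theorem}

Part (i) and the corollary below are proved in Appendix~\ref{appA}. Part (ii) and Proposition~\ref{prop:exc} are proved in Appendix~\ref{appB}.

\begin{corollary}\label{cor:unif}
The quantities $A_{\vc,j}$, $B_{\vc,j}$, and $\chi_\vc^{(0)}(z)$, $z\notin\bigcup_i\Delta_i$, are continuous in $\vc\in\mathcal S$. If $\supp\mu_i=\Delta_i$ and $\mu_i'>0$ almost everywhere on $\Delta_i$ for all $i$, then
\begin{equation}\label{unif}
\lim_{|\n|\to\infty}\Big(\big|a_{\n,j}-A_{\n/|\n|,j}\big|+\big|b_{\n,j}-B_{\n/|\n|,j}\big|\Big)=0,\qquad1\le j\le d,
\end{equation}
and the last limit in \eqref{limit} is locally uniform in $\C\setminus\bigcup_i\Delta_{\vc,i}$.
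\end{corollary}

\begin{proposition}\label{prop:exc}
The exceptional directions form a set of $(d-1)$-dimensional measure zero. Every point $x\in X_i$ has at least one exceptional direction. If $d=2$, it has exactly one, and this direction is non-marginal if and only if $x$ lies between $\Delta_1$ and $\Delta_2$.
\end{proposition}

Theorem~\ref{main} and Proposition~\ref{prop:exc} together give the statement announced in the introduction.

\begin{corollary}
A system $\vec\mu\in\DR$ belongs to the multiple Nevai class if and only if $X_1=\cdots=X_d=\varnothing$.
\end{corollary}

\begin{remark}
For example, let $\mu_2$ be the Lebesgue measure on $[1,2]$, and let $\mu_1$ be the Lebesgue measure on $[-2,-1]$ plus a point mass at the origin. Each measure separately has convergent recurrence coefficients. For the pair, convergence fails along exactly one direction, and this direction is non-marginal.
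\end{remark}

\begin{remark}
Theorem~\ref{main} gives neither a rate of convergence nor strong asymptotics. For these, under additional assumptions on the densities, see \cite{ADY20,ADY21,Y25,ADY24}.
\end{remark}

\subsection{JMs on infinite trees for AS: essential spectrum}

We recall the operator constructed in \cite[Section~3.3]{ADY20}. Let $\mathcal T$ be the tree with root $O$ in which each vertex $Y$ has $d$ children $Y_1,\ldots,Y_d$. Label the vertices by $\Pi(O):=(1,\ldots,1)$ and $\Pi(Y_k):=\Pi(Y)+\ve_k$, and set
\[
V_{Y_k}:=b_{\Pi(Y),k},\qquad W_{Y_k}:=a_{\Pi(Y),k}.
\]
The value $V_O$ can be any real number. Writing $Y_{(p)}$ for the parent of $Y$, define
\[
(\mathcal Jf)_Y:=W_Y^{1/2}f_{Y_{(p)}}+V_Yf_Y+\sum_{k=1}^dW_{Y_k}^{1/2}f_{Y_k},
\]
with the first term omitted at the root. By Lemma~\ref{lem:basic}, $\mathcal J$ is bounded and self-adjoint on $\ell^2(\mathcal T)$. For $d=2$, its essential spectrum was found in \cite{ADY21} for analytic densities, and a detailed spectral analysis for much more general pairs of measures is given in \cite{DY22}. The following result holds for every $d$.

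\begin{theorem}
Let $\vec\mu$ be an AS such that $\supp\mu_i$ is an interval $\Delta_i$ and $\mu_i'>0$ almost everywhere on $\Delta_i$ for all $i$. Then $\sigma_{\rm ess}(\mathcal J)=\Delta_1\cup\cdots\cup\Delta_d$.
\end{theorem}

\begin{proof}
Consider the path from $O$ that always passes to the $i$-th child. Its direction is $\ve_i$, and $\Delta_{\ve_i,i}=\Delta_i$. By \eqref{unif}, along this path $V_Y$ tends to the midpoint of $\Delta_i$ and $W_Y^{1/2}\to|\Delta_i|/4$, while the weights of the edges leaving the path tend to zero. Truncated plane waves placed far along the path are therefore Weyl sequences for all points of $\Delta_i$.

Now let $x\in\R\setminus\bigcup_i\Delta_i$ and $M_{\vc,k}:=1/(\chi_\vc^{(0)}(x)-B_{\vc,k})$. These numbers are real, finite, non-zero, and continuous in $\vc$. By \eqref{limit} and \eqref{xi}, the derivative of $\chi_\vc^{(0)}$ at $x$ is positive. Thus \eqref{alg} and its derivative give
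\begin{equation}\label{Meq}
x-B_{\vc,j}-\frac1{M_{\vc,j}}-\sum_kA_{\vc,k}M_{\vc,k}=0,\qquad\max_{\vc\in\mathcal S}\sum_kA_{\vc,k}M_{\vc,k}^2<1.
\end{equation}
Put $M_O:=1$ and $M_{Y_k}:=M_{\Pi(Y)/|\Pi(Y)|,k}$. Define operators by $(\mathcal Df)_Y:=f_Y/M_Y$ and $(Tf)_Y:=W_Y^{1/2}M_Yf_{Y_{(p)}}$, with $(Tf)_O:=0$. Then $\mathcal D$ is bounded and boundedly invertible. The operator $T^*T$ is diagonal with entries $\sum_kW_{Y_k}M_{Y_k}^2$. By \eqref{unif} and \eqref{Meq}, $T$ is a finite rank perturbation of a strict contraction, so $1-T$ is Fredholm. The operator
\[
x-\mathcal J-(1-T)^*\mathcal D(1-T)
\]
is diagonal with entries $x-V_Y-1/M_Y-\sum_kW_{Y_k}M_{Y_k}$. They tend to zero by \eqref{unif}, \eqref{Meq}, and uniform continuity in $\vc$, so this operator is compact. Hence $x-\mathcal J$ is Fredholm.
\end{proof}

\appendix

\section{}\label{appA}

This appendix contains the proofs of Proposition~\ref{prop:GR}, Theorem~\ref{main}(i), and Corollary~\ref{cor:unif}. We start with three elementary lemmas. The second one is known for disjoint hulls, see \cite[Appendix~A]{ADY20}, and we need it for touching ones as well.

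\begin{lemma}\label{lem:int}
Let $q,\tilde q$ be monic polynomials with simple, strictly interlacing zeros in $[u,v]$. If $\deg\tilde q=\deg q+1$, then
\[
q/\tilde q=\widehat\pi,\qquad\tilde q/q=z-b-\widehat\xi,\qquad b\in[u,v],\quad\|\xi\|\le(v-u)^2/4,
\]
where $\pi$ is a probability measure on the zeros of $\tilde q$ and $\xi$ is a positive measure on the zeros of $q$. If $\deg\tilde q=\deg q$, then $\tilde q/q=1+\widehat\eta$, where $\eta$ is a real measure on the zeros of $q$ with $\|\eta\|\le v-u$.
\end{lemma}

\begin{proof}
By interlacing, the residues of each fraction have one sign. Expansion at infinity shows that $b$ and $\|\xi\|$ are the mean and the variance of $\pi$, and that $\|\eta\|$ is the distance between the sums of the zeros of $q$ and of $\tilde q$.
\end{proof}

\begin{lemma}\label{lem:basic}
An AS is perfect, $P_\n$ has $n_i$ simple zeros in the interior of $I_i$, and the zeros of $P_\n$ and $P_{\n+\ve_j}$ strictly interlace. The coefficients in \eqref{rec} are bounded, and $a_{\n,i}>0$ when $n_i>0$. With $h_{\n,i}:=\int P_\n P_{\n,i}\,d\mu_i$, we have
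\begin{equation}\label{hrat}
\frac{h_{\n+\ve_i,i}}{h_{\n,i}}=a_{\n+\ve_i,i},\qquad\frac{h_{\n+\ve_j,i}}{h_{\n,i}}=b_{\n,i}-b_{\n,j}\quad(j\ne i).
\end{equation}
\end{lemma}

\begin{proof}
A real polynomial $P\not\equiv0$ satisfying \eqref{ortho} changes sign at least $n_i$ times inside $I_i$. This gives the first two claims. Any non-trivial real combination of $P_\n$ and $P_{\n+\ve_j}$ has degree at most $|\n|+1$ and at least $|\n|$ sign changes, so it has no multiple real zeros. Hence the Wronskian of these two polynomials has no real zeros, which forces interlacing.

Note that $h_{\n,i}=\int P_\n x^{n_i}d\mu_i$ is non-zero, with sign $(-1)^{n_{i+1}+\cdots+n_d}$. To get the first identity in \eqref{hrat}, integrate \eqref{rec}, written at $\n+\ve_i$, against $x^{n_i}d\mu_i$. Positivity follows. For the second identity, integrate the relation $P_{\n+\ve_j}-P_{\n+\ve_i}=(b_{\n,i}-b_{\n,j})P_\n$ against the same measure. Finally, \eqref{rec} and Lemma~\ref{lem:int} give
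\begin{equation}\label{xi}
\frac{P_{\n+\ve_j}}{P_\n}=z-b_{\n,j}-\widehat\xi_\n,\qquad\xi_\n=\sum_ka_{\n,k}\pi_{\n,k},\qquad\widehat\pi_{\n,k}=\frac{P_{\n-\ve_k}}{P_\n},
\end{equation}
with probability measures $\pi_{\n,k}$, and they show that $b_{\n,j}$ and $\|\xi_\n\|=\sum_ka_{\n,k}$ are bounded.
\end{proof}

\begin{lemma}\label{lem:disc}
If $g$ is holomorphic on a closed disk of radius $r$ with real center $x$ and $|g(z)|\le C|\im z|^{-k}$ there, then $|g(z)|\le C(3/r)^k$ for $|z-x|\le r/2$.
\end{lemma}

\begin{proof}
On the boundary circle $|(z-x)^2-r^2|=2r|\im z|$. Apply the maximum principle to $((z-x)^2-r^2)^kg(z)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:GR}]
Let $\n/N\to\vc$, and pass to a subsequence along which $N^{-1}\theta_{P_{\n,k}}\cws\theta_k$ for all $k$. For each $i$ we are in the setting of Section~\ref{sec:vw} with
\begin{equation}\label{reduce}
\mu=\mu_i,\quad K=\bigcup_{k\ne i}I_k,\quad w=\pm\frac{P_\n}{P_{\n,i}},\quad m=n_i,\quad\tau=\sum_{k\ne i}\theta_k,
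\end{equation}
and $P_m=P_{\n,i}$. By Lemmas~\ref{lem:eq} and~\ref{lem:zeros}(i), the measures $\theta_i$ have all the properties required of $\omega_{\vc,i}$.

It remains to prove uniqueness. Let $(\omega_i)$ and $(\theta_i)$ be two such collections, with the functions $U_i^\omega$ and $U_i^\theta$, and put $\eta_i:=\theta_i-\omega_i$ and $\eta:=\sum_i\eta_i$. Then
\[
0\le\sum_i\int(U_i^\omega-U_i^\theta)\,d\eta_i=-\sum_i\int V^{\eta_i}d\eta_i-\int V^\eta d\eta.
\]
A non-zero signed measure of zero mass and finite energy has positive energy \cite[Lemma~I.1.8]{ST}. So all $\eta_i$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
As in \cite{ALR}, we take limits of the ratios of the factors $P_{\n,i}$ and identify them on a Riemann surface. Here the gluing conditions come from Wronskians, which makes the argument local and allows the intervals to touch.

Fix $j$ and a ray sequence with direction $\vc$. Put $N:=|\n|$ and $\mathcal A:=\{i:c_i>0\}$. The zeros of $P_{\n+\ve_j,i}$ and $P_{\n,i}$ interlace. By Lemmas~\ref{lem:int} and~\ref{lem:basic} we may pass to a subsequence along which
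\[
\frac{P_{\n+\ve_j,i}}{P_{\n,i}}\to f_i\ \text{ in }\C\setminus I_i,\qquad\frac{h_{\n+\ve_j,i}}{h_{\n,i}}\to\kappa_i,\qquad b_{\n,j}\to b.
\]
Each $f_i$ is holomorphic and zero-free off $I_i$. At infinity, $f_i=1+O(1/z)$ for $i\ne j$ and $f_j=z+O(1)$. On bounded sets, the ratios above and their reciprocals are $O(|\im z|^{-1})$, uniformly in $\n$. The same is true of $P_{\n+\ve_j}/P_\n$, whose limit is $F:=f_1\cdots f_d=z-b+O(1/z)$.

\emph{Step 1: indices $i\notin\mathcal A$.} Since $\vc$ is not exceptional, $U_{\vc,i}>0$ on $\supp\mu_i\setminus\{x_{\vc,i}\}$. By Lemma~\ref{lem:zeros}(iii), all zeros of $P_{\n,i}$ and $P_{\n+\ve_j,i}$ tend to $x_{\vc,i}$. Lemma~\ref{lem:int} then gives $f_i=1$ if $i\ne j$, and $f_i=z-x_{\vc,j}$ if $i=j$.

\emph{Step 2: indices $i\in\mathcal A$.} Theorem~\ref{scalar} applies to \eqref{reduce}, with $S=\Delta_{\vc,i}$, both for $\n$ and for $\n+\ve_j$. Write
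\[
P:=P_\n,\quad q:=P_{\n,i},\quad\tilde P:=P_{\n+\ve_j},\quad\tilde q:=P_{\n+\ve_j,i},\quad\tilde h:=h_{\n+\ve_j,i}.
\]
Let $w:=P/q$, which has constant sign on $I_i$, and let $q_-$ be the monic orthogonal polynomial of degree $n_i-1$ for $w\mu_i$. For $p\in\{q,q_-\}$ put
\[
h_p:=\int p^2w\,d\mu_i,\qquad R_p(z):=\int\frac{(pw)(x)\,d\mu_i(x)}{z-x},\qquad\tilde R(z):=\int\frac{\tilde P(x)\,d\mu_i(x)}{z-x}.
\]
By orthogonality, $pR_p/h_p$ is the Cauchy transform of the probability measure $p^2w\mu_i/h_p$, and similarly for $\tilde q\tilde R/\tilde h$. By \eqref{cons}, these functions tend to $1/s$. Consider
\[
\mathcal W_p:=\frac{\tilde PR_p-wp\tilde R}{wh_p}
=\frac{\tilde P}P\cdot\frac qp\cdot\frac{pR_p}{h_p}-\frac pq\cdot\frac q{\tilde q}\cdot\frac{\tilde q\tilde R}{\tilde h}\cdot\frac{\tilde h}{h_q}\cdot\frac{h_q}{h_p}.
\]
The numerator in the first expression equals
\[
\int\frac{\tilde P(z)(wp)(x)-(wp)(z)\tilde P(x)}{z-x}\,d\mu_i(x),
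\]
which is a polynomial. So $\mathcal W_p$ is holomorphic in the domain $\Omega_i:=\C\setminus\bigcup_{k\ne i}I_k$. The second expression shows that $\mathcal W_p=O(|\im z|^{-3})$ on bounded sets, uniformly in $\n$. By Lemma~\ref{lem:disc}, these functions form a normal family in $\Omega_i$. With $G_i:=\kappa_i/f_i$, Theorem~\ref{scalar} gives, off the real line,
\[
\mathcal W_q\to\mathcal W_0:=\frac{F-G_i}s,\qquad\mathcal W_{q_-}\to\mathcal W_1:=\frac{\varphi_+F-\varphi_-G_i}s.
\]
Therefore $\mathcal W_0$ and $\mathcal W_1$ extend holomorphically to $\Omega_i$, and
\begin{equation}\label{glue}
F=\mathcal W_1-\varphi_-\mathcal W_0,\qquad G_i=\mathcal W_1-\varphi_+\mathcal W_0.
\end{equation}
If $\kappa_i$ were zero, we would have $\mathcal W_1=\varphi_+\mathcal W_0$. As $\varphi_+$ jumps across $\Delta_{\vc,i}$, this would force $\mathcal W_0=\mathcal W_1=0$ and $F=0$. Thus $\kappa_i\ne0$.

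\emph{Step 3: for $i\in\mathcal A$, the function $f_i$ is holomorphic and zero-free in $\C\setminus\Delta_{\vc,i}$.} This is known off $I_i$. In $\Omega_i\setminus\Delta_{\vc,i}$ it follows from \eqref{glue}, since $f_i=F/\prod_{k\ne i}f_k$ and $1/f_i=G_i/\kappa_i$. Any remaining point $e\notin\Delta_{\vc,i}$ is a common endpoint of $I_i$ and a neighboring hull, so it is also an endpoint of $\Delta_i$. Since $U_{\vc,i}>0$ on $\Delta_i\setminus\Delta_{\vc,i}$, Lemma~\ref{lem:zeros}(iii) shows that $q$ and $\tilde q$ eventually have no zeros near $e$. By Lemma~\ref{lem:int}, $f_i$ and $1/f_i$ are holomorphic at $e$.

\emph{Step 4: identification of $F$.} Let $\mathbf F$ be the function on $\RS_\vc$ that equals $F$ on the sheet $0$ and $G_i$ on the sheet $i\in\mathcal A$. By Steps~1 and~3, it is holomorphic off the slits, except for a simple pole at infinity on the sheet $0$. The functions $\varphi_-$ on the sheet $0$ and $\varphi_+$ on the sheet $i$ continue each other across $\Delta_{\vc,i}$. So, by \eqref{glue}, $\mathbf F$ is holomorphic at all points of this slit that lie over $\Omega_i$. By Step~1, the product of all its branches is
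\begin{equation}\label{norm}
F\prod_{i\in\mathcal A}G_i=\prod_{i\in\mathcal A}\kappa_i\times
\begin{cases}1,&j\in\mathcal A,\\z-x_{\vc,j},&j\notin\mathcal A.\end{cases}
\end{equation}

It remains to examine a ramification point $\mathbf e$ lying over a common endpoint $e$ of two hulls. Every branch of $\mathbf F$ is $O(|\im z|^{-1})$. Apply Lemma~\ref{lem:disc} to the local branches on the disks of radius $|x-e|/2$ centered at real points $x$ near $e$. We get $|\mathbf F|\le C/|z-e|$, so $\mathbf F$ is meromorphic at $\mathbf e$. At the other points over $e$ it is finite and non-zero by Step~3. Hence the order of $\mathbf F$ at $\mathbf e$ equals the order of \eqref{norm} at $e$, which is non-negative.

Thus $\mathbf F$ has a single pole, and its expansion there shows that $\mathbf F=\chi_\vc-b$. If $j\in\mathcal A$, then $G_j=\kappa_j/z+O(z^{-2})$, so $b=B_{\vc,j}$ and $\kappa_j=A_{\vc,j}$. If $j\notin\mathcal A$, then by \eqref{norm} the function $\mathbf F$ vanishes at some point over $x_{\vc,j}$. By Step~3, this point lies in the closure of the sheet $0$, and again $b=B_{\vc,j}$.

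These limits do not depend on the subsequence, which proves the last two relations in \eqref{limit}. For $j\in\mathcal A$, \eqref{hrat} and the equality $\kappa_j=A_{\vc,j}$, applied to the sequence $\n-\ve_j$, give $a_{\n,j}\to A_{\vc,j}$. Comparing the coefficients of $1/z$ in \eqref{xi} and \eqref{alg} gives $\sum_ka_{\n,k}\to\sum_{k\in\mathcal A}A_{\vc,k}$. As all $a_{\n,k}\ge0$, those with $k\notin\mathcal A$ tend to zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unif}]
Suppose that a function $g(\n)$ tends to $G(\vc)$ along every ray sequence with direction $\vc$, for all $\vc\in\mathcal S$. Then $G$ is continuous. Indeed, given $\vc_l\to\vc$, choose $\n_l$ with $|\n_l|\ge l$ such that $\n_l/|\n_l|$ is within $1/l$ of $\vc_l$ and $g(\n_l)$ is within $1/l$ of $G(\vc_l)$. This is a ray sequence with direction $\vc$, so $G(\vc_l)\to G(\vc)$.

Apply this to the Lebesgue measures on $\Delta_1,\ldots,\Delta_d$, for which no direction is exceptional. This proves the first claim. Then \eqref{unif} follows from \eqref{limit} and the compactness of $\mathcal S$. The last claim follows from \eqref{xi} and Lemma~\ref{lem:zeros}(iii).
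\end{proof}

\section{}\label{appB}

Here we prove Proposition~\ref{prop:exc} and Theorem~\ref{main}(ii). The idea is that a zero must travel to the mass point as the direction crosses an exceptional one, and that it cannot do so while the coefficients converge.

\subsection{Exceptional directions}

\begin{lemma}\label{lem:mono}
For $x\in X_i$, the function $\vc\mapsto U_{\vc,i}(x)$ on $[0,\infty)^d\setminus\{0\}$ is continuous, homogeneous of degree one, and strictly decreasing in $c_i$.
\end{lemma}

\begin{proof}
Homogeneity is clear from Proposition~\ref{prop:GR}. In this proof $P_\n$ denotes the MOPs of the Lebesgue measures on $\Delta_1,\ldots,\Delta_d$. Put $t_\n:=|P_\n(x)P_{\n,i}(x)/h_{\n,i}|$. By Proposition~\ref{prop:GR} and Lemma~\ref{lem:zeros}(ii),
\begin{equation}\label{tn}
N^{-1}\log t_\n\to-U_{\vc,i}(x)\quad\text{whenever }\n/N\to\vc.
\end{equation}
Continuity follows as in the proof of Corollary~\ref{cor:unif}.

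Consider a ray sequence with direction $\vc$, and use the proof of Theorem~\ref{main}(i) with $j=i$. If $c_i=0$, then $a_{\n+\ve_i,i}\to0$ while $F(x)f_i(x)\ne0$, so $t_{\n+\ve_i}/t_\n\to\infty$. If $c_i>0$, then $t_{\n+\ve_i}/t_\n\to|F(x)/G_i(x)|$. Let $\Delta_{\vc,i}=[\alpha,\beta]$ and suppose that $x>\beta$. No slit meets $(\beta,x]$, so $F$ increases there by \eqref{xi}. By Lemma~\ref{lem:int}, $G_i$ is the Cauchy transform of a non-zero positive measure on $[\alpha,\beta]$, so it is positive and decreasing there. The two functions agree at the ramification point over $\beta$. Hence $F(x)>G_i(x)>0$. For $x<\alpha$ we get $F(x)<G_i(x)<0$ in the same way.

In all cases the limit of $t_{\n+\ve_i}/t_\n$ exceeds $1$. By compactness of $\mathcal S$, there is $\Lambda>1$ such that $t_{\n+\ve_i}\ge\Lambda t_\n$ for all large $|\n|$. Now \eqref{tn} gives $U_{\vc+\delta\ve_i,i}(x)\le U_{\vc,i}(x)-\delta\log\Lambda$ for $\delta>0$.
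\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exc}]
Let $x\in X_i$. By Lemma~\ref{lem:mono}, the set $\{\vc:U_{\vc,i}(x)=0\}$ is a relatively closed cone that meets each line parallel to $\ve_i$ at most once. So it has measure zero, and so does its intersection with $\mathcal S$. The sets $X_i$ are countable and the marginal directions have measure zero, which gives the first claim.

Next, $2U_{\ve_i,i}(x)=U_{2\ve_i,i}(x)<U_{\ve_i,i}(x)$, so $U_{\ve_i,i}(x)<0$. Let $k\ne i$. If $U_{\ve_k,i}(x)\le0$, then $\ve_k$ is exceptional. Otherwise $U_{\vc,i}(x)$ vanishes at an interior point of the segment joining $\ve_k$ and $\ve_i$. For $d=2$, the directions other than $\ve_i$ are those of $\ve_k+\delta\ve_i$, $\delta\ge0$, so uniqueness follows from monotonicity. In this case $U_{\ve_k,i}$ is strictly monotone on $I_i$, increases towards $\Delta_k$, and vanishes at the endpoint of $\Delta_i$ farthest from $\Delta_k$. Thus $U_{\ve_k,i}(x)>0$ exactly when $x$ lies between $\Delta_1$ and $\Delta_2$.
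\end{proof}

\subsection{Failure of convergence}

We return to the given system $\vec\mu$. The next lemma says that a zero lying away from the support is visible in the measure $\xi_\n$ from \eqref{xi}.

\begin{lemma}\label{lem:res}
Let $y$ be a zero of $q:=P_{\n,i}$, and put $q_y:=q/(x-y)$ and $\nu:=|P_\n/q|\,\mu_i$. Then
\[
\xi_\n(\{y\})\ge\|q\|_\nu^2/\|q_y\|_\nu^2\ge\dist(y,\supp\mu_i)^2.
\]
\end{lemma}

\begin{proof}
The second inequality is obvious. Write $\pi:=\pi_{\n,i}$, so that $P_{\n-\ve_i}=P_\n\widehat\pi$. Since $q_y$ is monic of degree $n_i-1$, we have $h_{\n-\ve_i,i}=\int P_{\n-\ve_i}q_y\,d\mu_i$. This number has the sign of $P_\n/q$ on $I_i$, and therefore
\[
|h_{\n-\ve_i,i}|=\sum_{y':\,P_\n(y')=0}\pi(\{y'\})\int\frac{q(x)q_y(x)}{x-y'}\,d\nu(x).
\]
For $y'=y$ the integral equals $\|q_y\|_\nu^2$. For the other zeros of $q$ it vanishes by orthogonality. For $y'\notin I_i$, partial fractions and the relation $\int qq_y\,d\nu=0$ show that it equals
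\[
\int\frac{q^2(x)\,d\nu(x)}{(y'-y)(x-y')}<0.
\]
Thus $|h_{\n-\ve_i,i}|\le\pi(\{y\})\|q_y\|_\nu^2$. Multiply this by $a_{\n,i}=\|q\|_\nu^2/|h_{\n-\ve_i,i}|$ and use \eqref{xi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $\vc$ be exceptional for $x_0\in X_i$. Assume, to the contrary, that all coefficients converge along every ray sequence with direction $\vc$.

\emph{Step 1: the limits.} Two ray sequences can be merged into one, so the limits do not depend on the sequence. By Proposition~\ref{prop:exc}, $\vc$ is a limit of non-exceptional directions. Part (i), continuity, and the diagonal choice in the proof of Corollary~\ref{cor:unif} show that the limits are $A_{\vc,j}$ and $B_{\vc,j}$.

Ratio asymptotics follows by a contraction argument, cf.\ \cite{VA16}. By \eqref{rec} and \eqref{alg}, the functions $M_{\n,j}:=P_\n/P_{\n+\ve_j}$ and $M_j:=1/(\chi_\vc^{(0)}-B_{\vc,j})$ satisfy
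\[
\frac1{M_{\n,j}}=z-b_{\n,j}-\sum_ka_{\n,k}M_{\n-\ve_k,k},\qquad\frac1{M_j}=z-B_{\vc,j}-\sum_kA_{\vc,k}M_k.
\]
For large $|z|$ they are all bounded by $2/|z|$. Let $\epsilon(z)$ be the supremum of $\limsup|M_{\n,j}(z)-M_j(z)|$ over all $j$ and all ray sequences with direction $\vc$. Then $\epsilon(z)\le4|z|^{-2}\epsilon(z)\sum_kA_{\vc,k}$, so $\epsilon(z)=0$ for large $|z|$. Hence, along each such sequence, $\xi_\n$ converges weak$^*$ to a measure with Cauchy transform $z-\chi_\vc^{(0)}$. This measure is supported in $\bigcup_k\Delta_k$.

\emph{Step 2: the number of zeros near $x_0$ does not change.} Choose $r>0$ so that $[x_0-2r,x_0+2r]$ contains no other point of $\supp\mu_i$ and no point of $I_k$, $k\ne i$. Put $J:=[x_0-3r/2,x_0+3r/2]$, and let $\mathsf Z(\n)$ be the number of zeros of $P_\n$ in $|z-x_0|<r$.

Along any ray sequence with direction $\vc$ we have $\xi_\n(J)\to0$. By Lemma~\ref{lem:res}, $P_\n$ eventually has no zeros $y$ with $r/2\le|y-x_0|\le3r/2$. So \eqref{xi} shows that $P_{\n+\ve_i}/P_\n\to\chi_\vc^{(0)}-B_{\vc,i}$ uniformly on $|z-x_0|=r$. The limit is holomorphic and zero-free on the closed disk, by \eqref{AB} and the injectivity of $\chi_\vc$. By the argument principle, $\mathsf Z(\n+\ve_i)=\mathsf Z(\n)$ eventually. As the ray sequence was arbitrary,
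\begin{equation}\label{cone}
\xi_\n(J)<r^2/4\quad\text{and}\quad\mathsf Z(\n+\ve_i)=\mathsf Z(\n)
\end{equation}
for all $\n$ with $|\n|$ large and $\n/|\n|$ in some fixed neighborhood of $\vc$.

\emph{Step 3: the contradiction.} Let $\n^0$ be the componentwise integer part of $N\vc$, and put $\n^\pm:=\n^0\pm\lfloor\delta N\rfloor\ve_i$. Here $\n^-$ is used only if $c_i>0$, and then $\delta<c_i$. For small $\delta>0$ and large $N$, \eqref{cone} holds on the lattice segments joining $\n^0$ to $\n^\pm$. So $\mathsf Z$ is constant on these segments. Below, $q$ and $\nu$ are as in Lemma~\ref{lem:res}.

By Lemma~\ref{lem:mono}, $U_{\vc+\delta\ve_i,i}(x_0)<0$. If $\mathsf Z(\n^+)=0$ for infinitely many $N$, then for these $N$ and $\n=\n^+$, Lemma~\ref{lem:zeros}(i),(ii) and (P1) give
\[
1\ge\frac{\nu(\{x_0\})q^2(x_0)}{\|q\|_\nu^2}=\exp\big(-NU_{\vc+\delta\ve_i,i}(x_0)+o(N)\big)\to\infty,
\]
which is impossible. Thus $\mathsf Z\ge1$ on the segments for all large $N$. If $c_i=0$, this is already a contradiction, since $n_i^0=0$ and so $\mathsf Z(\n^0)=0$.

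If $c_i>0$, take $\n=\n^-$ and a zero $y$ of $q$ with $|y-x_0|<r$. Now $U_{\vc-\delta\ve_i,i}(x_0)>0$ by Lemma~\ref{lem:mono}. So \eqref{upper} with $E=\{x_0\}$ and Lemma~\ref{lem:zeros}(i),(ii) give $\nu(\{x_0\})q_y^2(x_0)=o(\|q\|_\nu^2)$. All other points of $\supp\mu_i$ are at distance at least $r$ from $y$. Hence $\|q_y\|_\nu^2\le(r^{-2}+o(1))\|q\|_\nu^2$. By Lemma~\ref{lem:res}, $\xi_\n(\{y\})\ge r^2-o(1)$, which contradicts \eqref{cone}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADY20} A.I. Aptekarev, S.A. Denisov, and M.L. Yattselev, \emph{Self-adjoint Jacobi matrices on trees and multiple orthogonal polynomials}, Trans. Amer. Math. Soc. 373 (2020), 875--917. Numbering is that of arXiv:1806.10531.

\bibitem{ADY21} A.I. Aptekarev, S.A. Denisov, and M.L. Yattselev, \emph{Jacobi matrices on trees generated by Angelesco systems: asymptotics of coefficients and essential spectrum}, J. Spectr. Theory 11 (2021), 1511--1597.

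\bibitem{ADY24} A.I. Aptekarev, S.A. Denisov, and M.L. Yattselev, \emph{Strong asymptotics of multiple orthogonal polynomials for Angelesco systems. Part I: Non-marginal directions}, arXiv:2404.14391.

\bibitem{AK} A.I. Aptekarev and R. Kozhan, \emph{Differential equations for the recurrence coefficients limits for multiple orthogonal polynomials from a Nevai class}, J. Approx. Theory 255 (2020), 105409; arXiv:1908.04540.

\bibitem{ALR} A.I. Aptekarev, G. L\'opez Lagomasino, and I.A. Rocha, \emph{Ratio asymptotics of Hermite--Pad\'e polynomials for Nikishin systems}, Sb. Math. 196 (2005), 1089--1107.

\bibitem{BCL} D. Barrios Rolan\'ia, B. de la Calle Ysern, and G. L\'opez Lagomasino, \emph{Ratio and relative asymptotics of polynomials orthogonal with respect to varying Denisov-type measures}, J. Approx. Theory 139 (2006), 223--256.

\bibitem{Den} S.A. Denisov, \emph{On Rakhmanov's theorem for Jacobi matrices}, Proc. Amer. Math. Soc. 132 (2004), 847--852.

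\bibitem{DY22} S.A. Denisov and M.L. Yattselev, \emph{Spectral theory of Jacobi matrices on trees whose coefficients are generated by multiple orthogonality}, Adv. Math. 396 (2022), 108114.

\bibitem{DY26} S.A. Denisov and M.L. Yattselev, \emph{Asymptotics of polynomials orthogonal on an interval with varying weights}, arXiv:2608.05236.

\bibitem{DN} J. Dombrowski and P. Nevai, \emph{Orthogonal polynomials, measures and recurrence relations}, SIAM J. Math. Anal. 17 (1986), 752--759.

\bibitem{GR} A.A. Gonchar and E.A. Rakhmanov, \emph{On the convergence of simultaneous Pad\'e approximants for systems of functions of Markov type}, Trudy Mat. Inst. Steklov. 157 (1981), 31--48.

\bibitem{MNT85} A. M\'at\'e, P. Nevai, and V. Totik, \emph{Asymptotics for the ratio of leading coefficients of orthonormal polynomials on the unit circle}, Constr. Approx. 1 (1985), 63--69.

\bibitem{MNT87} A. M\'at\'e, P. Nevai, and V. Totik, \emph{Strong and weak convergence of orthogonal polynomials}, Amer. J. Math. 109 (1987), 239--281.

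\bibitem{Rakh} E.A. Rakhmanov, \emph{On the asymptotics of the ratio of orthogonal polynomials. II}, Math. USSR-Sb. 46 (1983), 105--117.

\bibitem{ST} E.B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, Berlin, 1997.

\bibitem{VA11} W. Van Assche, \emph{Nearest neighbor recurrence relations for multiple orthogonal polynomials}, J. Approx. Theory 163 (2011), 1427--1448.

\bibitem{VA16} W. Van Assche, \emph{Ratio asymptotics for multiple orthogonal polynomials}, Contemp. Math. 661 (2016), 73--85; arXiv:1408.1829.

\bibitem{Y16} M.L. Yattselev, \emph{Strong asymptotics of Hermite--Pad\'e approximants for Angelesco systems}, Canad. J. Math. 68 (2016), 1159--1200.

\bibitem{Y25} M.L. Yattselev, \emph{Uniformity of strong asymptotics in Angelesco systems}, SIGMA 21 (2025), 033.

\end{thebibliography}

\end{document}
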